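\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\title{On hitting maximum independent sets in graphs\\ without long induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	Let $H$ be a forest, and let $G$ be a graph of bounded clique number with no induced copy of $H$. Can a bounded number of vertices meet all maximum independent sets of $G$? Hajebi, Li and Spirkl conjectured that the answer is yes, in analogy with the Gy\'arf\'as--Sumner conjecture, and proved it for the path $P_5$. We disprove their conjecture. For every $k$, we construct a $6$-colorable graph with no induced $P_{14}$ whose independence number survives the removal of any $k$ vertices. We also obtain triangle-free counterexamples for a longer path.
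\end{abstract}

\section{Introduction}

\paragraph{Background.} For a finite simple graph $G$, let $\eta(G)$ be the least size of a set of vertices that meets every maximum independent set. Equivalently, $\eta(G)$ is the number of vertices one has to remove to lower the independence number $\alpha(G)$. In the language of Dong and Wu \cite{dong_wu}, the graphs with $\eta(G) > k$ are the \emph{$(k, 0)$-stable} graphs. Dong and Wu showed that the independent sets of a $(1,0)$-stable graph satisfy Hall's condition, and deduced that an $n$-vertex $(k,0)$-stable graph has $\alpha(G) \le (n-k+1)/2$. In the other direction, motivated by a question of Bollob\'as, Erd\H{o}s and Tuza, Alon \cite{alon} found graphs with $\alpha(G) > n/4$ and $\eta(G) > \sqrt{n}/2$. See \cite{bai_chang_yan} for recent bounds on $\eta$ in dense and highly connected graphs.

Which induced subgraphs are forced by a large value of $\eta$? Complete graphs have $\eta$ equal to the clique number $\omega$, and every perfect graph has $\eta \le \omega$. Hajebi, Li and Spirkl \cite{hajebi_li_spirkl} called a class of graphs \emph{$\eta$-bounded} if $\eta$ is bounded by a function of $\omega$ on that class. A graph is \emph{$H$-free} if it has no induced copy of $H$. The Gy\'arf\'as--Sumner conjecture \cite{gyarfas75, sumner} asserts that, for every forest $H$, the chromatic number of $H$-free graphs is bounded by a function of $\omega$. The following analogue was proposed in \cite{hajebi_li_spirkl}.

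\begin{conjecture}[Hajebi, Li and Spirkl]
	For every forest $H$, the class of $H$-free graphs is $\eta$-bounded.
\end{conjecture}

The known cases include stars and the five-vertex path $P_5$, both in \cite{hajebi_li_spirkl}, and matchings, by Ai, Liu, Xu and Zhou \cite{ai_liu_xu_zhou}. Paths are the natural test, since for them the statement about chromatic number is a classical theorem of Gy\'arf\'as \cite{gyarfas87}. Whether $P_t$-free graphs are $\eta$-bounded was left open in \cite{hajebi_li_spirkl} for every $t \ge 6$. The graphs of Alon mentioned above do not decide this. They have clique number $3$ and unbounded chromatic number, so they contain arbitrarily long induced paths.

\paragraph{Results.} We show that the conjecture is false, already for a path.

\begin{theorem} \label{thm:main}
	For every $k \ge 1$, there is a $6$-colorable $P_{14}$-free graph $G_k$ with $\eta(G_k) > k$. It has at most $4(32k^2+20k)^k$ vertices.
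\end{theorem}

Thus the conjecture fails for every forest that contains a path on $14$ vertices. The cases of $P_6, \ldots, P_{13}$ are not decided here. With more colors, $\eta$ can outgrow any fixed power of the logarithm of the number of vertices.

\begin{corollary} \label{cor:power}
	For every $r \ge 1$, there are $6^r$-colorable $P_{14}$-free graphs $G$ with $n = |V(G)| \to \infty$ and
	\[
	\eta(G) = \Omega_r \bigl( (\log n / \log \log n)^r \bigr).
	\]
\end{corollary}

At the price of a longer path, we can also exclude triangles, and indeed all short odd cycles.

\begin{theorem} \label{thm:girth}
	For every $g \ge 3$ there is $t$ with the following property. For every $k$, some $6$-colorable $P_t$-free graph $G$ has no odd cycle of length at most $g$ and satisfies $\eta(G) > k$.
\end{theorem}

One cannot exclude all odd cycles, because bipartite graphs have $\eta \le 2$.

Our construction has a parallel in the argument of Dong and Wu, which exchanges part of a maximum independent set for a set that violates Hall's condition. When Hall's condition holds with equality, such an exchange produces another maximum independent set. We build a graph in which a Hall-type condition always holds, and is tight so often that any $k$ vertices can be exchanged away. To keep induced paths short, we arrange the exchanges in $k$ nested levels, and let each level use only three chains of neighborhoods at each place.

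\paragraph{Paper organization.} In \Cref{sec:construction} we define $G_k$ and show that $\eta(G_k) > k$. In \Cref{sec:paths} we bound its induced paths, which gives \Cref{thm:main} and Corollary~\ref{cor:power}. \Cref{thm:girth} is proved in \Cref{sec:girth}, and \Cref{sec:open} lists some questions. Throughout, $[m] = \{1, \ldots, m\}$, and $N[A]$ consists of $A$ and all neighbors of its vertices.

\section{Construction of \texorpdfstring{\boldmath $(k,0)$}{(k,0)}-stable graphs} \label{sec:construction}

Fix $k \ge 1$ and put $m = 8k$. Let $\Sigma$ be an alphabet consisting of $2m$ \emph{special} letters, together with the \emph{ordinary} letters
\[
(a_1, a_2, a_3) \in [m]^3, \qquad a_1 + a_2 + a_3 = 2m+1.
\]
The numbers $m - a_\tau$ range over all non-negative triples with sum $m-1$, so there are $\binom{m+1}{2}$ ordinary letters. Hence
\[
q = |\Sigma| = \frac{m(m+5)}{2} = 32k^2 + 20k.
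\]

The graph $G_k$ has two kinds of vertices. Each vertex has a \emph{color} in $[3]$ and an \emph{address}, which is a word over $\Sigma$.
\begin{itemize}
	\item For every $w \in \Sigma^k$, there are three \emph{cell vertices} with address $w$, one of each color. They form the \emph{cell} $w$.
	\item For every $h \in [k]$, $c \in \Sigma^{h-1}$, $\tau \in [3]$ and $i \in [m]$, there are $q^{k-h}$ \emph{switches} with \emph{level} $h$, address $c$, color $\tau$ and \emph{height} $i$.
\end{itemize}
The edges are the following.
\begin{enumerate}[label=(E\arabic*)]
	\item \label{e:cell} Each cell is a triangle.
	\item \label{e:switch} Two switches are adjacent if and only if they differ both in level and in color.
	\item \label{e:mixed} A switch with level $h$, address $c$, color $\tau$ and height $i$ has neighbors in the cell $w = w_1 \cdots w_k$ only if $w$ begins with $c$. In that case, if $w_h$ is special, then the switch is adjacent to the whole cell. If $w_h = (a_1, a_2, a_3)$ is ordinary, then it is adjacent to just the vertex of color $\tau$ when $a_\tau \le i$, and to no vertex of the cell when $a_\tau > i$.
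\end{enumerate}

The cell vertices of one color are independent, and so are the switches of one color. Thus $G_k$ is $6$-colorable. There are $3q^k$ cell vertices and $3mkq^{k-1} = \frac{6k}{m+5} q^k < q^k$ switches, so $|V(G_k)| \le 4q^k$.

We shall use the following consequence of \ref{e:switch}:
\begin{equation} \label{eqn:dichotomy}
	\text{pairwise non-adjacent switches all have the same level or all have the same color.}
\end{equation}
Indeed, if two of them differ in level, then they share a color. Any further switch differs in level from one of these two, so it has that color as well.

Say that a set $S$ of switches \emph{blocks} a cell if each of the three vertices of the cell has a neighbor in $S$. Here is the Hall-type condition.

\begin{lemma} \label{lem:hall}
	Every independent set $S$ of switches blocks at least $|S|$ cells.
\end{lemma}

\begin{proof}
	Let $S_c$ be the set of switches in $S$ with address $c$. For each $c$ with $S_c \neq \varnothing$ we find at least $|S_c|$ blocked cells, using no cell twice. Write $h$ for the level of the switches in $S_c$. By \eqref{eqn:dichotomy} there are two cases.

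	\underline{Case 1. All switches in $S$ have the same level.} We use the blocked cells that begin with $c$. Different addresses have the same length here, so they receive different cells. Let $p_\tau$ be the largest height of a switch of color $\tau$ in $S_c$, with $p_\tau = 0$ if there is none, and put $p = p_1+p_2+p_3$. Then $|S_c| \le p q^{k-h}$.

	Suppose $a$ is a special letter, or an ordinary letter with $a_\tau \le p_\tau$ for all $\tau$. Then $S_c$ blocks all $q^{k-h}$ cells beginning with $ca$. So it is enough to find $p$ such letters. If $p \le 2m$, the special letters suffice. Otherwise write $p = 2m+1+e$, and consider the triples
	\[
	(p_1 - j, \ p_2 - e + j, \ p_3), \qquad j = 0, 1, \ldots, e.
	\]
	Each has sum $2m+1$ and entries at most $m$, so its entries are positive and it is an ordinary letter. Together with the special letters, we have $2m + e + 1 = p$ letters.

	\underline{Case 2. All switches in $S$ have the same color.} Now $|S_c| \le m q^{k-h}$. We use the cells that begin with $c$ and have their last special letter in position $h$. They are blocked by $S_c$, and each of them determines $h$ and $c$. Their number is
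	\[
	2m (q-2m)^{k-h} = 2m q^{k-h} \left( 1 - \frac{4}{m+5} \right)^{k-h} \ge 2m q^{k-h} \left( 1 - \frac{4k}{m+5} \right) \ge m q^{k-h}. \qedhere
	\]
\end{proof}

An independent set of $G_k$ has at most one vertex in each cell, and none in a cell blocked by its switches. By Lemma~\ref{lem:hall}, it has at most $q^k$ vertices. The cell vertices of one color attain this bound, so
\[
\alpha(G_k) = q^k.
\]
We now use the cases of equality in Lemma~\ref{lem:hall} to avoid any $k$ given vertices.

\begin{lemma} \label{lem:stable}
	$\eta(G_k) > k$.
\end{lemma}

\begin{proof}
	Let $X$ be a set of at most $k$ vertices. Call a cell \emph{marked} if it meets $X$, and let $b$ be the number of marked cells. If $b = 0$, then the cell vertices of one color form a maximum independent set avoiding $X$. So assume $b \ge 1$.

	Call $h \in [k]$ \emph{bad} if $X$ contains a switch of level $h$, or if the addresses of two marked cells first differ in position $h$. The first alternative holds for at most $k-b$ values of $h$. The second holds for at most $b-1$ values, because the number of distinct length-$h$ prefixes of marked cells grows from $1$ to $b$ as $h$ goes from $0$ to $k$, and it increases at each such value. Hence some $h \in [k]$ is not bad. Fix this $h$.

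	For each $c \in \Sigma^{h-1}$, all marked cells beginning with $c$ have the same letter in position $h$. If there are such cells and this letter is ordinary, call it $a = a(c)$. Otherwise let $a$ be any ordinary letter. Select
	\begin{itemize}
		\item for each $\tau \in [3]$, all switches with address $c$, color $\tau$ and height at most $a_\tau$;
		\item from each cell beginning with $ca'$, where $a' \ne a$ is ordinary, one vertex whose color $\tau$ satisfies $a'_\tau > a_\tau$.
	\end{itemize}
	Such a color exists because $a$ and $a'$ are distinct triples with the same sum.

	Let $I$ be the set of vertices selected for all $c$. Its switches all have level $h$, so they are pairwise non-adjacent, and by \ref{e:mixed} they have no neighbors among its cell vertices. Thus $I$ is independent, and
	\[
	|I| = q^{h-1} \bigl( (2m+1) q^{k-h} + (q - 2m - 1) q^{k-h} \bigr) = q^k.
	\]
	Finally, $X$ contains no switch of level $h$, and $I$ meets no marked cell. So $I \cap X = \varnothing$.
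\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:power}} \label{sec:paths}

It remains to bound the induced paths of $G_k$. We begin with four observations about an induced path $P$.
\begin{enumerate}[label=(O\arabic*)]
	\item \label{o:run} No three consecutive vertices of $P$ are cell vertices, by \ref{e:cell}.
	\item \label{o:prefix} If no two switches of $P$ are adjacent, and all addresses on $P$ have length at least $j$, then these addresses agree in their first $j$ letters. Indeed, along each edge of $P$ one address is a prefix of the other.
	\item \label{o:leader} Switches with the same address and color have nested neighborhoods, increasing with the height. Among the switches of $P$ with a given address and color, fix one of largest height and call it the \emph{leader}. Any other one is an end of $P$, at distance two from the leader along $P$. This is because all its neighbors are adjacent to the leader, while two vertices of $P$ have at most one common neighbor on $P$.
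	\item \label{o:special} If a switch of level $h$ is adjacent to a cell vertex $x$ of a different color, then it is adjacent to every cell vertex whose address agrees with that of $x$ in the first $h$ letters. Indeed, the $h$th letter must be special.
\end{enumerate}

\begin{lemma} \label{lem:level}
	If the switches of an induced path $P$ all have the same level and use $j$ colors, then $P$ has at most $3j+2$ vertices. More precisely, these switches have a common address, and removing the $j$ leaders leaves components with at most two vertices each.
\end{lemma}

\begin{proof}
	The address is common by \ref{o:prefix}, so there are $j$ leaders. Removing them leaves at most $j+1$ components. A component containing a switch has two vertices by \ref{o:leader}, and any other component has at most two by \ref{o:run}.
\end{proof}

\begin{lemma} \label{lem:color}
	If the switches of an induced path $P$ all have the same color $\tau$, then $P$ has at most $9$ vertices.
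\end{lemma}

\begin{proof}
	By \ref{o:run} we may assume that $P$ contains a switch. No two of its switches are adjacent. Let $u$ be a leader of the smallest level $h$ occurring on $P$. Suppose that $P$ has at least $10$ vertices. Then it contains a subpath $u, x_1, \ldots, x_5$.

	By \ref{o:prefix}, all level-$h$ switches of $P$ have the address of $u$. So none of the $x_i$ is such a switch, by \ref{o:leader}. By \ref{o:prefix} again, the addresses of $x_1, \ldots, x_5$ agree in their first $h$ letters. The vertex $x_1$ is a cell vertex adjacent to $u$, while at least one of $x_2, x_3$ is a cell vertex not adjacent to $u$. Hence the common $h$th letter is ordinary, $x_1$ has color $\tau$, and no other $x_i$ is a cell vertex of color $\tau$.

	If $x_2$ were a cell vertex, then $x_3$ would be a switch by \ref{o:run}, and it would be adjacent to $x_1$ by \ref{o:special}. So $x_2$ is a switch, and $x_3$ is a cell vertex of color other than $\tau$. By \ref{o:special}, $x_2$ is adjacent to the whole cell of $x_3$. So $x_4$ is a switch and $x_5$ is a cell vertex.

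	The addresses of $x_2$ and $x_4$ are both prefixes of the address of $x_3$. If they are equal, then $x_2$ and $x_4$ have nested neighborhoods. If not, then by \ref{o:special} the switch of smaller level is adjacent to every cell vertex adjacent to the other. Both are impossible, since $x_1$ is adjacent only to $x_2$ among these two switches, and $x_5$ only to $x_4$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
	In view of \Cref{sec:construction}, we only need to show that an induced path $P$ of $G_k$ has at most $13$ vertices. If no two switches of $P$ are adjacent, then $P$ has at most $11$ vertices by \eqref{eqn:dichotomy} and Lemmas~\ref{lem:level} and~\ref{lem:color}.

	Define the \emph{type} of a switch to be the pair (level, color). Assume that $P$ contains adjacent switches $u$ and $v$, of types $(h, \tau)$ and $(\ell, \sigma)$. Then $h \ne \ell$ and $\tau \ne \sigma$. The \emph{window} of an edge of $P$ consists of its two ends and their neighbors on $P$, so it has at most four vertices. Let $W$ be the window of $uv$. A switch of $P$ outside $W$ is adjacent to neither $u$ nor $v$, so its type is $(h, \sigma)$ or $(\ell, \tau)$.

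	\underline{Case 1. Both types occur outside $W$.} Take one switch of each type outside $W$. These two are adjacent, and we let $W'$ be the window of the edge between them. Every switch outside $W$ is adjacent to one of them, so all switches of $P$ lie in $W \cup W'$.

	Suppose some switch of $P$ has a type outside $\{h, \ell\} \times \{\tau, \sigma\}$. Then it lies in $W$, and for the same reason in $W'$. So $W \cup W'$ is a subpath with at most $7$ vertices, and $P$ has at most $11$ vertices by \ref{o:run}.

	Otherwise, a switch of $P$ adjacent to $u$ has the type of $v$, and vice versa. Then $W$ cannot consist of four switches, since its first and last vertices would be adjacent. The same holds for $W'$. Thus the switches of $P$ are covered by two runs of at most three consecutive switches each. By \ref{o:run}, $P$ has at most $6 + 3 \cdot 2 = 12$ vertices.

	\underline{Case 2. At most one type occurs outside $W$.} By the symmetry between $u$ and $v$, we may assume that every switch outside $W$ has type $(\ell, \tau)$. By Lemma~\ref{lem:level}, each of the at most two components of $P \setminus W$ has at most five vertices. Suppose $P$ has at least $14$ vertices. Then both components have exactly five, and $P$ ends with
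	\[
	u, \ v, \ y, \ x_1, \ x_2, \ x_3, \ x_4, \ x_5.
	\]
	Apply Lemma~\ref{lem:level} to the path $x_1, \ldots, x_5$. Its leader has to be $x_3$, and so $x_2$ is a cell vertex. If $x_1$ were a switch, then its neighbor $y$ would be adjacent to $x_3$. Hence $x_1$ and $x_2$ are two vertices of one cell, and $y$ is a switch by \ref{o:run}.

	The level of $y$ is not $\ell$, because $y$ is adjacent to $v$. As $y$ is not adjacent to $x_3$, its color is $\tau$. Now $y$ is adjacent to $x_1$ but not to $x_2$, while $x_3$ is adjacent to $x_2$ but not to $x_1$. By \ref{o:special}, both $x_1$ and $x_2$ have color $\tau$. This is a contradiction, as they lie in the same cell.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
	The lexicographic product $G[H]$ is obtained by replacing each vertex of $G$ with a copy of $H$, and joining two copies completely when the corresponding vertices are adjacent. It has independence number $\alpha(G)\alpha(H)$ and chromatic number at most $\chi(G)\chi(H)$.

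	We claim that $\eta(G[H]) \ge \eta(G)\eta(H)$. If $|X| < \eta(G)\eta(H)$, then fewer than $\eta(G)$ copies contain at least $\eta(H)$ vertices of $X$. Take a maximum independent set of $G$ avoiding these copies, and inside each of its copies take a maximum independent set avoiding $X$. This proves the claim.

	In a path on at least four vertices, every proper subset with at least two vertices has an outside vertex adjacent to some but not all of it. So an induced $P_{14}$ in $G[H]$ lies in one copy of $H$, or meets each copy at most once. Hence the product of $P_{14}$-free graphs is $P_{14}$-free.

	The $r$th lexicographic power of $G_k$ is therefore $6^r$-colorable and $P_{14}$-free, and it has $\eta > k^r$. Its number $n$ of vertices satisfies $\log n = \Theta_r(k \log k)$, which gives the corollary.
\end{proof}

\section{Proof of Theorem~\ref{thm:girth}} \label{sec:girth}

We multiply $G_k$ by a fixed graph of large girth that satisfies Hall's condition with room to spare. As in \cite{dong_wu}, the condition comes from looking at an extremal set that fails to expand.

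\begin{lemma} \label{lem:expander}
	For every $g$, there is a non-empty graph $F$ with no cycle of length at most $g$ such that $|N_F[J]| \ge 6|J|$ for every independent set $J$ of $F$.
\end{lemma}

\begin{proof}
	By a theorem of Erd\H{o}s \cite{erdos}, there is a graph $F_0$ with no cycle of length at most $g$ and with $\alpha(F_0) < |V(F_0)|/6$. Choose an inclusion-maximal set $Z$ among the independent sets of $F_0$ with $|N[Z]| \le 6|Z|$. The empty set is a candidate, so $Z$ exists. The graph $F = F_0 \setminus N[Z]$ is non-empty. If a non-empty independent set $J$ of $F$ had $|N_F[J]| < 6|J|$, then $Z \cup J$ would contradict the choice of $Z$.
\end{proof}

Fix such an $F$. The direct product $G \times F$ has vertex set $V(G) \times V(F)$, with $(v,f)$ adjacent to $(v',f')$ if $vv' \in E(G)$ and $ff' \in E(F)$. We show that the graphs $G_k \times F$ have the required properties.

Both projections are homomorphisms. Hence $G_k \times F$ is $6$-colorable. It has no odd cycle of length at most $g$, since the image of such a cycle would contain an odd cycle of $F$ of no greater length.

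\paragraph{The product has \boldmath $\eta > k$.} Write $G = G_k$. We claim that
\begin{equation} \label{eqn:product}
	\alpha(G \times F) \le \alpha(G) |V(F)|.
\end{equation}
We split an independent set $S$ of the product in the way used by Zhu \cite{zhu} and T\'oth \cite{toth}. For $f \in V(F)$ and $v \in V(G)$, put
\begin{align*}
	A_f &= \{ v : (v,f) \in S, \text{ and } (v',f) \notin S \text{ for every neighbor $v'$ of $v$} \}, \\
	B_v &= \{ f : (v,f) \in S, \text{ and } (v',f) \in S \text{ for some neighbor $v'$ of $v$} \}.
\end{align*}
Then $|S| = \sum_f |A_f| + \sum_v |B_v|$, and each $A_f$ is independent in $G$.

Let $f \in B_v$. By the definitions, $v \notin N_G[A_f]$. Now let $f'$ be a neighbor of $f$. We have $(v, f') \notin S$, because $(v', f) \in S$ for some neighbor $v'$ of $v$. Also, no neighbor $v''$ of $v$ has $(v'', f') \in S$, because $(v,f) \in S$. Thus $f' \notin B_v$ and $v \notin N_G[A_{f'}]$.

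We have shown that $B_v$ is independent in $F$, and that $v \notin N_G[A_f]$ for every $f \in N_F[B_v]$. By Lemma~\ref{lem:expander},
\[
6 \sum_v |B_v| \le \sum_v |N_F[B_v]| \le \sum_f \bigl| V(G) \setminus N_G[A_f] \bigr| \le 6 \sum_f \bigl( \alpha(G) - |A_f| \bigr).
\]
The last inequality holds because $G \setminus N_G[A_f]$ is a union of six independent sets, any one of which can be added to $A_f$. This proves \eqref{eqn:product}.

Given at most $k$ vertices of $G \times F$, Lemma~\ref{lem:stable} provides a maximum independent set $I$ of $G$ avoiding their first coordinates. Then $I \times V(F)$ is an independent set avoiding these vertices, and it is maximum by \eqref{eqn:product}.

\paragraph{The induced paths of the product are bounded.} We let $(v,f)$ inherit the kind, address and level of $v$. Its \emph{label} is the pair consisting of the color of $v$ and the vertex $f$. There are $d = 3|V(F)|$ labels. Observation \ref{o:prefix} remains valid, and switches with the same address and label have nested neighborhoods.

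Call an induced path \emph{plain} if no two of its switches are adjacent. Set
\[
L_0 = 1, \qquad L_s = (d+3)(L_{s-1}+3).
\]
We prove by induction that a plain path $Q$ whose cell vertices carry at most $s$ different labels has at most $L_s$ vertices. This is clear for $s = 0$, so let $s \ge 1$.

If $Q$ has no switch, then all its vertices have the same address, and there are at most $d$ of them. Otherwise let $h$ be the smallest level on $Q$. The level-$h$ switches of $Q$ have a common address by \ref{o:prefix}. Two interior vertices of an induced path cannot have nested neighborhoods, so $Q$ has at most $d+2$ switches of level $h$. Removing them leaves at most $d+3$ components.

Let $Q'$ be one of these components. By \ref{o:prefix}, its addresses agree in their first $h$ letters. Some end $x$ of $Q'$ is adjacent to a removed switch $u$, and $x$ is a cell vertex since $Q$ is plain. By \ref{e:mixed}, $u$ is adjacent to every cell vertex of $Q'$ with the same label as $x$. So no cell vertex in the interior of $Q'$ has this label, and $Q'$ has at most $L_{s-1}+2$ vertices by induction. Altogether,
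\[
|V(Q)| \le (d+2) + (d+3)(L_{s-1}+2) \le L_s.
\]
In particular, every plain path has at most $L_d$ vertices.

Now let $P$ be any induced path. We claim that for any two labels, at most six edges of $P$ join a switch with the first label to a switch with the second. Suppose there are seven. Then switches with these two labels are adjacent exactly when their levels differ. Let $y_1z_1$, $y_2z_2$, $y_3z_3$ be the first, fourth and seventh of these edges along $P$, with the $y_i$ carrying the first label. For $i \ne j$, the vertices $y_i$ and $z_j$ are non-adjacent, so they have the same level. Hence $y_1, z_2, y_3, z_1$ all have the same level, although $y_1z_1$ is an edge. This proves the claim.

Therefore at most $6d^2$ edges of $P$ join two switches. Deleting them cuts $P$ into plain paths, so $P$ has at most $(6d^2+1)L_d$ vertices. This bound depends only on $g$, and \Cref{thm:girth} follows. \qed

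\section{Open problems} \label{sec:open}

\begin{enumerate}
	\item What is the largest $t$ for which $P_t$-free graphs are $\eta$-bounded? By \cite{hajebi_li_spirkl} and \Cref{thm:main}, it lies between $5$ and $13$.

	\item For which forests $H$ is the class of $H$-free graphs $\eta$-bounded? In particular, does this hold for every tree of radius two?

	\item Fix $t$ and $s$. Is $\eta(G)$ bounded by a polynomial in $\log n$ for all $n$-vertex $P_t$-free graphs $G$ with $\omega(G) \le s$? For $t \ge 14$, Corollary~\ref{cor:power} shows that the degree of such a polynomial would have to grow with $s$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ai_liu_xu_zhou}
J.~Ai, H.~Liu, Z.~Xu, and Q.~Zhou.
Piercing independent sets in graphs without large induced matching.
arXiv:2403.19737, 2024.

\bibitem{alon}
N.~Alon.
Hitting all maximum independent sets.
arXiv:2103.05998, 2021.

\bibitem{bai_chang_yan}
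H.~Bai, Y.~Chang, and J.~Yan.
Hitting maximum independent sets in dense and highly connected graphs.
arXiv:2608.18963, 2026.

\bibitem{dong_wu}
Z.~Dong and Z.~Wu.
On the stability of graph independence number.
arXiv preprint, 2021.

\bibitem{erdos}
P.~Erd\H{o}s.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{gyarfas75}
A.~Gy\'arf\'as.
On Ramsey covering-numbers.
In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 801--816. North-Holland, 1975.

\bibitem{gyarfas87}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{hajebi_li_spirkl}
S.~Hajebi, Y.~Li, and S.~Spirkl.
Hitting all maximum stable sets in $P_5$-free graphs.
\emph{J. Combin. Theory Ser. B}, 165:142--163, 2024.

\bibitem{sumner}
D.~P. Sumner.
Subtrees of a graph and the chromatic number.
In \emph{The Theory and Applications of Graphs}, pages 557--576. Wiley, 1981.

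\bibitem{toth}
\'A.~T\'oth.
Answer to a question of Alon and Lubetzky about the ultimate categorical independence ratio.
\emph{J. Combin. Theory Ser. B}, 108:29--39, 2014.

\bibitem{zhu}
X.~Zhu.
The fractional version of Hedetniemi's conjecture is true.
\emph{European J. Combin.}, 32:1168--1175, 2011.

\end{thebibliography}

\end{document}
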